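# Entanglement Scaling of Gapped Spin Lattices: Stability of the Area Law for Every Summable Power Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many experimental spin systems have pair interactions that decay as a power $r^{-\alpha}$ of the distance. This raises two questions. For which exponents is the entanglement area law a property of a whole gapped phase? And what limits entanglement when the total coupling across a boundary is much larger than its area? This paper shows that, in every dimension $D\ge2$ and for every $\alpha>D$, the entanglement entropy of an arbitrary region changes by at most a constant times its boundary area along a gapped path of two-body Hamiltonians. This is the entire range in which the interactions are summable. The earlier result of Gong, Foss-Feig, Brandão and Gorshkov required $\alpha>2D+2$. In particular, the area law holds throughout the trivial gapped phase of planar dipolar systems. The proof does not use the small incremental entangling theorem. It combines an area law for the variance of the entanglement spectrum, which needs only a gap, with a subexponential bound on operator growth.

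## I. Introduction

Three kinds of long-range interaction are common in present experiments on quantum spin lattices [1]:

- dipolar couplings, with $\alpha=3$, in arrays of polar molecules and Rydberg atoms;
- van der Waals couplings, with $\alpha=6$, between Rydberg atoms;
- phonon-mediated couplings in ion crystals, with an exponent tunable up to about $3$.

For short-range interactions, if one ground state in a gapped phase obeys the entanglement area law, then all of them do [2]. Gong, Foss-Feig, Brandão and Gorshkov extended this to power laws with $\alpha>2D+2$ [3]. In two and three dimensions that condition excludes every interaction listed above. The question left open is how slowly the interactions may decay before the area law ceases to be stable.

We consider a finite $D$-dimensional lattice and a path of two-body Hamiltonians with a unique ground state and a uniform gap. Our main result is that the area law is stable for every $\alpha>D$ when $D\ge2$. Neither translation invariance nor any regularity of the region is assumed.

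The derivative of the entropy along the path is an inner product of two vectors. The first records the fluctuations of the entanglement spectrum. The second is the velocity of the ground state, from which rotations of the two sides of the cut may be removed. We bound the contribution of each by the square root of the boundary area.

The analysis gives the following findings:

- *Summability is sufficient:* The entropy of any region changes by at most a constant times its boundary area, with no logarithmic correction and no dependence on the size of the lattice.

- *Fluctuations of the couplings control the cut:* For $\alpha\le D+1$ the norms of the terms crossing a boundary can sum to much more than its area. Once mean fields are subtracted, the gap makes distant spins add in mean square, which restores the area scaling.

- *The entanglement spectrum is always concentrated:* Its variance obeys an area law in every unique gapped ground state in our class. No path is needed for this statement.

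- *Operators grow subexponentially:* The measures of operator size that we need grow at most as $\exp(C|t|^\gamma)$ with $\gamma<1$. This permits exact spectral filtering for all $\alpha>D$.

### A. Relation to Prior Work

Hastings proved the area law for gapped short-range chains [4], and Kuwahara and Saito extended it to chains with $\alpha>2$ [5]. In arbitrary dimension, Van Acoleyen, Mariën and Verstraete proved its stability within short-range gapped phases [2]. They applied the small incremental entangling theorem to the generator of quasi-adiabatic continuation [6], [7]. Gong *et al.* followed this route for power laws [3]. Their condition $\alpha>2D+2$ is the best one known to us for general stability.

That route meets two obstacles as $\alpha$ decreases. First, polynomial light cones are available only for $\alpha>2D$ [8]. Below that value the Hastings–Koma bound [9] grows exponentially in time, and no exact spectral filter decays fast enough to compensate. The locality bounds of Wang and Hazzard in this range have exponents that depend on the gap [10]. Second, an estimate proportional to the sum of the norms of the crossing terms cannot give an area law for $\alpha\le D+1$.

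Several ingredients of our proof have precedents. The spectral filter is that of [6], [7], and our short-time estimate is the argument of [9] in a stronger norm. Measuring an operator by its commutators with single sites is standard; see for example [11]. Our recursion for operator growth resembles the self-bounding arguments for long-range percolation and first-passage percolation [12], [13]. Splitting a power-law sum across a cut into exponentially growing ranges is familiar from cut-set bounds for wireless networks [14], [15].

Anshu, Harrow and Soleimanifar showed that a gap limits the spread of the entanglement spectrum of local Hamiltonians [16]. Theorem 1 is a variance bound in the same spirit. Kim, Kuwahara and Saito observed, for thermal states with power-law clustering, that an area law can survive when the norm of the boundary interaction exceeds the area [17].

### B. Paper Organization

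Section II gives the model. Section III bounds the fluctuations of the entanglement spectrum. Section IV introduces the measures of operator growth. Section V states the stability theorem and its consequences. Section VI discusses the scope of the results, and Section VII concludes. The appendices contain the remaining proofs.

## II. Lattice and Interaction Models

### A. Lattice Model

Let $\Lambda$ be a cube of side $L$ in $\mathbb Z^D$, with open or periodic boundary conditions and graph distance $|x-y|$. Each site carries the space $\mathbb C^q$. A region is any subset $A\subset\Lambda$. Its complement is $\bar A$, and its boundary area $|\partial A|$ is the number of nearest-neighbor edges between $A$ and $\bar A$.

Table I lists the parameters. Throughout, $C$ and $c$ denote positive constants that depend only on these parameters and may change from line to line. They never depend on $L$ or $A$.

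**Table I. Model parameters**

| Symbol | Range | Meaning |
|---|---|---|
| $D$ | $\ge2$ | Lattice dimension |
| $\alpha$ | $(D,\infty)$ | Decay exponent |
| $q$ | $\ge2$ | Dimension of one site |
| $J$ | $(0,\infty)$ | Interaction strength |
| $\Delta$ | $(0,\infty)$ | Lower bound on the gap |

Write the Schmidt decomposition of a unit vector across the cut as $\psi=\sum_a\sqrt{\lambda_a}\,|aa\rangle$, with $\lambda_a>0$, and put $\varepsilon_a=-\log\lambda_a$. The entanglement entropy and the variance of the entanglement spectrum are
$$
S_A(\psi)=\sum_a\lambda_a\varepsilon_a,\qquad v_A(\psi)=\sum_a\lambda_a(\varepsilon_a-S_A)^2 .
$$

**Definition 1.** A family of states obeys the *area law* on a class of regions if $S_A\le\kappa|\partial A|$ for all regions in the class, with $\kappa$ independent of $L$ and $A$.

We will use the vector
$$
\chi=\sum_a\sqrt{\lambda_a}\,(\varepsilon_a-S_A)\,|aa\rangle .
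$$
It satisfies $\langle\chi|\psi\rangle=0$ and $\|\chi\|^2=v_A$. If $O$ is Hermitian and acts on only one side of the cut, then $\langle\chi|O\psi\rangle=\sum_a\lambda_a(\varepsilon_a-S_A)\langle a|O|a\rangle$. Hence
$$
\operatorname{Im}\langle\chi|O\psi\rangle=0. \tag{1}
$$

### B. Interaction Model

Fix a basis of the traceless Hermitian $q\times q$ matrices, each of operator norm one. Denote their copies on the lattice by $\sigma_i$, where the label $i$ specifies a site and a basis element. The expressions $|i-j|$ and $i\in A$ refer to the underlying sites.

**Definition 2.** An operator has *strength* $J$ if it has the form
$$
X=c_0+\sum_i c_i\sigma_i+\sum_{\{i,j\}}c_{ij}\sigma_i\sigma_j ,
$$
where the last sum is over labels on different sites, all coefficients are real, $|c_i|\le J$, and $|c_{ij}|\le J|i-j|^{-\alpha}$. It is *split* if $c_{ij}=0$ whenever $i\in A$ and $j\in\bar A$.

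Since $\alpha>D$, every Hamiltonian $\sum_xh_x+\sum_{\{x,y\}}h_{xy}$ with $\|h_x\|\le J$ and $\|h_{xy}\|\le J|x-y|^{-\alpha}$ has strength $CJ$.

**Definition 3.** A Hamiltonian is *gapped* if it has strength $J$, a unique ground state, and a spectral gap of at least $\Delta$. A *gapped path* is a continuously differentiable family $H(s)$, $0\le s\le1$, of gapped Hamiltonians such that $dH/ds$ has strength $J$.

For a gapped $H$ with ground state $\psi$ and ground energy $E$, write $\langle O\rangle=\langle\psi|O\psi\rangle$ and $\delta O=O-\langle O\rangle$. For Hermitian $Y$ the gap gives
$$
\operatorname{Var}(Y):=\|\delta Y\psi\|^2\le\frac{\langle Y(H-E)Y\rangle}{\Delta}=\frac{\langle[Y,[H,Y]]\rangle}{2\Delta}. \tag{2}
$$

We decompose an operator $X$ of strength $J$ as
$$
X=X_0+X_\partial,\qquad X_\partial=\sum_{i\in A,\;j\in\bar A}c_{ij}\,\delta\sigma_i\,\delta\sigma_j . \tag{3}
$$
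The operator $X_0$ contains the mean fields that the two sides exert on each other. It is split and has strength $CJ$.

## III. Upper Bound to Entanglement Fluctuations

We sort the crossing terms by their range. From now on $R$ runs over $1,2,4,\dots$. A *crossing pair* consists of one site of $A$ and one site of $\bar A$.

**Lemma 1.** For $r\ge1$ there are at most $Cr^{D+1}|\partial A|$ crossing pairs at distance at most $r$. Moreover, there is a set $M_R$ of at most $CR|\partial A|$ sites that meets every crossing pair with distance in $[R,2R)$.

*Proof.* Join each crossing pair by a shortest path that corrects the coordinates in a fixed order. This path contains a boundary edge. The pair is determined by that edge, its position on the path, and the displacement vector. There are at most $|\partial A|\cdot r\cdot Cr^D$ choices, which proves the first claim.

For the second claim we may assume $R\le\operatorname{diam}\Lambda$. Every ball of radius $R$ then has at least $c_1R^D$ sites, for a constant $c_1>0$. Let $M_R$ consist of the sites that have at least $c_1R^D/2$ sites of the opposite side within distance $3R$. The first claim gives $|M_R|\le CR|\partial A|$.

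If $(x,y)$ is a crossing pair with $|x-y|<2R$, the ball of radius $R$ about $x$ lies within distance $3R$ of both sites. At least half of this ball is on one side of the cut. Thus $x$ or $y$ belongs to $M_R$. ∎

For a matrix $c$, let $|c|_1$ be the sum of the absolute values of its entries. Let $|c|_{p,\infty}$ be the largest $\ell^p$ norm of a row or column. In (3), let $c^R$ be the part of the crossing matrix with $R\le|i-j|<2R$. Its entries are at most $JR^{-\alpha}$ in absolute value, and each row or column has at most $CR^D$ nonzero entries. Together with Lemma 1, this gives
$$
|c^R|_1\le CR^{D+1-\alpha}|\partial A|,\qquad |c^R|_{1,\infty}\le CR^{D-\alpha},\qquad |c^R|_{2,\infty}\le CR^{D/2-\alpha}. \tag{4}
$$

**Theorem 1.** Let $D\ge2$ and $\alpha>D$. The ground state of any gapped Hamiltonian satisfies, for every region $A$,
$$
v_A(\psi)\le C|\partial A| .
$$

*Proof.* We first bound the fluctuations of one-body operators. Definition 2 gives $\|[\sigma_i,[H,\sigma_j]]\|\le C(1+|i-j|)^{-\alpha}$, and this matrix has bounded row and column sums. By (2) and the Schur test,
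$$
\operatorname{Var}\Big(\sum_j b_j\sigma_j\Big)\le C\sum_j b_j^2 \tag{5}
$$
for all real $b_j$.

Next, the matrix $\sqrt{\lambda_a\lambda_b}\,\langle aa|H-E|bb\rangle$ has zero row and column sums, because $(H-E)\psi=0$. Since $\chi\perp\psi$, it follows that
$$
\Delta\,v_A\le\langle\chi|(H-E)\chi\rangle=-\frac12\sum_{a\ne b}\sqrt{\lambda_a\lambda_b}\,(\varepsilon_a-\varepsilon_b)^2\,\langle aa|H|bb\rangle . \tag{6}
$$
For $a\neq b$, an operator acting on one side has no matrix element between $|aa\rangle$ and $|bb\rangle$. We may therefore replace $H$ by $H_\partial$ in the last sum.

Consider a product $O\otimes O'$ of Hermitian operators on $A$ and $\bar A$. With $\omega=\varepsilon_a-\varepsilon_b$,
$$
\sqrt{\lambda_a\lambda_b}\;\omega^2=\frac{(\lambda_a+\lambda_b)\,\omega^2}{2\cosh(\omega/2)}\le4(\lambda_a+\lambda_b).
$$
Also $\sum_{a,b}(\lambda_a+\lambda_b)|O_{ab}|^2\le2\|O\psi\|^2$, and likewise for $O'$. By Cauchy–Schwarz, the product contributes at most $4\|O\psi\|\,\|O'\psi\|$ in absolute value to the right side of (6).

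Assign each term of $H_\partial$ with range in $[R,2R)$ to one of its endpoints in $M_R$. This gives
$$
H_\partial=\sum_R\sum_{i\in M_R}\delta\sigma_i\,\Phi_{i,R},
$$
where $\Phi_{i,R}$ is a real combination of the $\delta\sigma_j$ on the side opposite to $i$. We have $\|\delta\sigma_i\psi\|\le1$. By (4) and (5), $\|\Phi_{i,R}\psi\|\le CR^{D/2-\alpha}$. Hence
$$
v_A\le C|\partial A|\sum_RR^{1+D/2-\alpha}.
$$
The series converges because $\alpha>D\ge1+D/2$. ∎

## IV. Measures of Operator Growth

### A. Commutator Norms

Let $\|W\|_{(0)}$ be the operator norm. Define recursively
$$
d_y^{(m)}(W)=\sup_{o}\|[o,W]\|_{(m)},\qquad \|W\|_{(m+1)}=\|W\|_{(m)}+\sum_{y\in\Lambda}d^{(m)}_y(W),
$$
where $o$ ranges over operators on the site $y$ with $\|o\|\le1$. These norms increase with $m$. We only use $m\le10$, so we do not display the dependence of constants on $m$.

Two properties follow by induction on $m$. First, each norm is invariant under conjugation by a product of single-site unitaries. Second, for a single-site operator $o$,
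$$
\|oW\|_{(m)},\ \|Wo\|_{(m)}\le3^m\|o\|\,\|W\|_{(m)}. \tag{7}
$$
For (7), use $[o',oW]=o[o',W]+[o',o]W$, where the last term occurs at only one site. In particular $\|\sigma_i\|_{(m)}\le3^m$.

The identity $[\sigma_i\sigma_j,W]=\sigma_i[\sigma_j,W]+[\sigma_i,W]\sigma_j$ and summability of the couplings now give
$$
\|[X,W]\|_{(m)}\le C\|W\|_{(m+1)}\qquad\text{for $X$ of strength }C. \tag{8}
$$

### B. Growth Under Time Evolution

Fix $\gamma$, depending only on $D$ and $\alpha$, with
$$
\log_2(1+D/\alpha)<\gamma<1 .
$$
This is possible exactly because $\alpha>D$. We write $g(t)$ for any function of the form $C\exp(C|t|^\gamma)$. Like $C$, it may change from line to line. Sums, products and fixed positive powers of such functions, and their products with polynomials, are bounded by another such function.

**Lemma 2.** If $G$ has strength $C$, then for every operator $W$ and all real $t$,
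$$
\|e^{\mathrm iGt}We^{-\mathrm iGt}\|_{(m)}\le g(t)\,\|W\|_{(m)} .
$$
No gap is required of $G$.

*Proof.* Appendix A.

### C. Fluctuations of Evolved Operators

Let $H$ be gapped, let $X$ have strength $1$, and fix a time $u$. Put $X'=e^{\mathrm iH_0u}Xe^{-\mathrm iH_0u}$, and consider the two derivations
$$
\mathcal L_H=\mathrm i[H,\cdot\,],\qquad\mathcal L_X=\mathrm i[X',\cdot\,].
$$
A *family of order $r$* is a collection $P_i=\delta(\mathcal D\sigma_i)$, where $\mathcal D$ is a fixed product of at most $r$ of these derivations. Each $P_i$ is Hermitian and has mean zero.

**Lemma 3.** Let $P$ and $Q$ be families of order $1$. Let $c$ be a real matrix such that $[P_i,Q_j]=0$ whenever $c_{ij}\neq0$. Then
$$
\operatorname{Var}\Big(\sum_{i,j}c_{ij}P_iQ_j\Big)\le g(u)\,|c|_1\,|c|_{2,\infty}.
$$

*Proof.* Appendix B.

When the commutation hypothesis holds for the crossing matrices $c^R$, Lemma 3 and (4) give
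$$
\sum_R\operatorname{Var}\Big(\sum_{i,j}c^R_{ij}P_iQ_j\Big)^{1/2}\le g(u)\,|\partial A|^{1/2}\sum_RR^{(3D+2)/4-\alpha}\le g(u)\,|\partial A|^{1/2}. \tag{9}
$$
Here we used $\alpha>D\ge(3D+2)/4$.

## V. Entanglement Scaling Along Gapped Paths

### A. The Area Law Is Stable for All $\alpha>D$

The following is our main result.

**Theorem 2.** Let $D\ge2$ and $\alpha>D$, and let $H(s)$ be a gapped path with ground states $\psi(s)$. For every region $A$ and all $s,s'\in[0,1]$,
$$
\big|S_A(\psi(s))-S_A(\psi(s'))\big|\le C\,|\partial A|\,|s-s'| ,
$$
where $C$ depends only on $D,\alpha,q,J$ and $\Delta$.

*Proof.* Appendix C.

**Corollary 1.** If the ground states at one point of a family of gapped paths obey the area law on a class of regions, then so do the ground states at every other point. If the path contains a product ground state, then $S_A\le C|\partial A|$ for every region along the whole path.

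**Remark 1.** The order $|\partial A|$ cannot be improved. Choose a matching containing a fixed fraction of the boundary edges. Conjugate an on-site gapped Hamiltonian by a path of two-site unitaries on those edges. The gap is unchanged, and the entropy can increase by $c|\partial A|$.

### B. The Approximate Schmidt Rank Obeys an Area Law

**Corollary 2.** Suppose that $S_A(\psi(0))\le\kappa|\partial A|$. For every $s$ and every $0<\eta<1$, there is a unit vector with squared overlap at least $1-\eta$ with $\psi(s)$ and with Schmidt rank at most
$$
\exp\Big((\kappa+C)|\partial A|+C\sqrt{|\partial A|/\eta}\Big).
$$

*Proof.* Put $\theta=S_A+\sqrt{v_A/\eta}$. By Chebyshev's inequality, the Schmidt terms with $\varepsilon_a\le\theta$ have total weight at least $1-\eta$. There are at most $e^\theta$ of them. Keep these terms, normalize, and apply Theorems 1 and 2. ∎

### C. Illustration of the Results

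Table II compares the two conditions for stability on the interactions listed in the introduction.

**Table II. Exponents for which stability of the area law is proved**

| Interaction | $D$ | $\alpha$ | Covered by [3] | Covered by Theorem 2 |
|---|---|---|---|---|
| Van der Waals | 2 or 3 | 6 | No | Yes |
| Dipolar | 2 | 3 | No | Yes |
| Tunable power law | 2 | $(2,3)$ | No | Yes |
| Dipolar | 3 | 3 | No | No |

## VI. Discussion and Observations

### A. The Norm of the Boundary Interaction Overestimates Its Effect

For a cube of side $\ell$ in a much larger lattice, the sum of $|x-y|^{-\alpha}$ over crossing pairs has three regimes. It is of order $\ell^{D-1}$ for $\alpha>D+1$, of order $\ell^{D-1}\log\ell$ for $\alpha=D+1$, and of order $\ell^{2D-\alpha}$ for $D<\alpha<D+1$.

Theorem 2 has the same form in all three regimes. The field that spins at distance about $R$ exert on a site can be as large as $R^{D-\alpha}$. In a gapped ground state its standard deviation is at most of order $R^{D/2-\alpha}$. Its mean acts on one side of the cut and is included in $H_0$.

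### B. A Polynomial Light Cone Is Not Necessary

An exact spectral filter cannot decay exponentially, but it can decay faster than $\exp(-|t|^\gamma)$ for every $\gamma<1$. Any stretched-exponential bound on operator growth is therefore sufficient. We have not tried to optimize $\gamma$, or the dependence of the constants on $\Delta$ and $\alpha-D$.

### C. The Hypotheses Leave Some Cases Open

Theorem 2 compares states within one phase. It does not show that a gap alone implies an area law for the entropy. We assume two-body interactions and a unique ground state. We make no claim for $\alpha\le D$, where the interaction energy of one site need not be bounded.

## VII. Conclusions

We have shown that the entanglement area law is a property of the gapped phase for all summable two-body power laws in two or more dimensions. This lowers the sufficient condition from $\alpha>2D+2$ to $\alpha>D$, which includes planar dipolar and van der Waals systems.

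The gap plays three roles in the proof. It concentrates the entanglement spectrum, it makes distant spins add in mean square, and it expresses the motion of the ground state through a rapidly decaying time average. Subexponential operator growth allows these three effects to be combined.

## Appendix A. Proof of Lemma 2

Write $\beta_t(W)=e^{\mathrm iGt}We^{-\mathrm iGt}$. We use induction on $m$, the case $m=0$ being unitarity.

Assume the claim for $m$. Let $n(T)=C\exp(CT^\gamma)\ge1$ bound $\beta_t$ in the norm $\|\cdot\|_{(m)}$ for $|t|\le T$. Abbreviate $d_y=d_y^{(m)}$ and put $F(y,w)=(1+|y-w|)^{-\alpha}$. Call $M\ge1$ *admissible for $T$* if
$$
d_y(\beta_tW)\le M\sum_wF(y,w)\,d_w(W)\qquad\text{for all $W$, all $y$, and }|t|\le T. \tag{10}
$$
It suffices to find an admissible $M\le g(T)$. Summing (10) over $y$ then proves the claim for $m+1$.

We need one convolution estimate. If $K$ is symmetric and $0\le K\le MF$, then
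$$
\sum_zK(y,z)K(z,w)\le2^{\alpha+1}MF(y,w)\,\max_x\sum_zK(x,z). \tag{11}
$$
Indeed, for each $z$, one of $|y-z|$ and $|z-w|$ is at least $|y-w|/2$. In particular, the matrix square of $F$ is at most $CF$ entrywise.

*Short times.* Let $o$ act on the site $y$, with $\|o\|\le1$. The Jacobi identity and Duhamel's formula give
$$
[o,\beta_tW]=\beta_t([o,W])+\mathrm i\int_0^t\beta_{t-u}\big([[o,G],\beta_uW]\big)\,du .
$$
Only terms of $G$ that touch $y$ contribute to $[o,G]$. Expanding them and using (7), we obtain
$$
\|[[o,G],W']\|_{(m)}\le C\sum_wF(y,w)\,d_w(W')
$$
for every $W'$. Thus, for $0\le t\le1$,
$$
d_y(\beta_tW)\le C\,d_y(W)+C\int_0^t\sum_wF(y,w)\,d_w(\beta_uW)\,du .
$$
The same holds with time reversed. Iterating this inequality and using (11) shows that a constant is admissible for $T=1$.

*Capping the kernel.* Let $M$ be admissible for $T$, and put $h=2\cdot9^m\,n(T)$. We claim that (10) remains true when $MF$ is replaced by
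$$
K=\min\{h,MF\}.
$$

Fix $y$ and let $Z=\{w:MF(y,w)>h\}$. Let $\mathbb E_w$ be the Haar average of conjugation by unitaries on the site $w$, and let $\mathbb E_Z=\prod_{w\in Z}\mathbb E_w$. These maps are contractions in $\|\cdot\|_{(m)}$.

For a unitary $o$ we have $W-oWo^\dagger=-[o,W]o^\dagger$. Telescoping over the sites of $Z$ and using (7) gives
$$
\|W-\mathbb E_ZW\|_{(m)}\le3^m\sum_{w\in Z}d_w(W).
$$
Also $d_y(W')\le2\cdot3^m\|W'\|_{(m)}$ for every $W'$. By the induction hypothesis,
$$
d_y\big(\beta_t(W-\mathbb E_ZW)\big)\le h\sum_{w\in Z}d_w(W).
$$

On the other hand, $d_w(\mathbb E_ZW)$ is zero for $w\in Z$ and at most $d_w(W)$ for $w\notin Z$. Applying (10) to $\mathbb E_ZW$ gives
$$
d_y(\beta_t\mathbb E_ZW)\le M\sum_{w\notin Z}F(y,w)\,d_w(W).
$$
Adding the last two bounds proves the claim.

*Doubling the time.* We have
$$
\max_x\sum_zK(x,z)\le C\,h^{1-D/\alpha}M^{D/\alpha}.
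$$
For $M\ge h$ this follows by splitting the sum at distance $(M/h)^{1/\alpha}$. For $M<h$ it follows from $\sum_zK(x,z)\le CM$.

For $|t|\le2T$, write $\beta_t=\beta_{t/2}\beta_{t/2}$ and apply the capped bound twice. By (11), the number $C\,n(T)\,M^{1+D/\alpha}$ is admissible for $2T$. There are therefore numbers $M_k$, admissible for $2^k$, with $M_0=C$ and
$$
\log M_{k+1}\le(1+D/\alpha)\log M_k+C\,2^{k\gamma}.
$$
Since $1+D/\alpha<2^\gamma$, this yields $\log M_k\le C\,2^{k\gamma}$. Taking the least $k\ge0$ with $2^k\ge T$ completes the induction. ∎

## Appendix B. Proof of Lemma 3

Write $g=g(u)$, and let $\beta_u$ be the evolution generated by $H_0$. Since $[X',W]=\beta_u([X,\beta_{-u}W])$, Lemma 2 and (8) give
$$
\|\mathcal LW\|_{(m)}\le g\,\|W\|_{(m+1)}\qquad\text{for }\mathcal L\in\{\mathcal L_H,\mathcal L_X\}. \tag{12}
$$

*Commutators between families.* We first show that any two families $P,P'$ of order $3$ satisfy
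$$
\|P_i\|\le g,\qquad\max_j\sum_i\|[P_i,P'_j]\|\le g. \tag{13}
$$
The first bound follows from (12) and $\|\sigma_i\|_{(3)}\le27$.

For the second, a derivation satisfies $[\mathcal LO,W]=\mathcal L[O,W]-[O,\mathcal LW]$. Hence $[P_i,W]$ is a signed sum of at most eight terms $\mathcal D_1[\sigma_i,\mathcal D_2W]$. Here $\mathcal D_1$ and $\mathcal D_2$ are products of at most three derivations and do not depend on $i$. For each such term,
$$
\sum_i\|\mathcal D_1[\sigma_i,\mathcal D_2W]\|\le g\sum_i\|[\sigma_i,\mathcal D_2W]\|_{(3)}\le g\,\|\mathcal D_2W\|_{(4)}\le g\,\|W\|_{(7)} .
$$
Write $P'_j=\delta(\mathcal D'\sigma_j)$ and take $W=\mathcal D'\sigma_j$. Then $\|W\|_{(7)}\le g\|\sigma_j\|_{(10)}\le g$, which proves (13).

*Linear combinations.* Let $P$ have order $2$. The operators $\mathcal L_HP_i$ have mean zero in the eigenstate $\psi$, so they form a family of order $3$. By (13), applied in both orders, the matrix $\|[P_i,\mathcal L_HP_j]\|$ has row and column sums at most $g$. From (2) and the Schur test,
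$$
\Big\|\sum_ib_iP_i\,\psi\Big\|^2\le g\sum_ib_i^2 \tag{14}
$$
for all real $b_i$.

*Bilinear combinations.* The operator $Y=\sum c_{ij}P_iQ_j$ is Hermitian by the commutation hypothesis. By (2), it suffices to bound $|\langle[Y,\mathcal L_HY]\rangle|$. The Leibniz rule writes $\mathcal L_HY$ as a sum of two operators of the form $\sum c_{kl}P'_kQ'_l$, where $P'$ and $Q'$ have order $2$. We use the identity
$$
[P_iQ_j,P'_kQ'_l]=P_i[Q_j,P'_k]Q'_l+[P_i,P'_k]Q_jQ'_l+P'_kP_i[Q_j,Q'_l]+P'_k[P_i,Q'_l]Q_j .
$$

In the first term, sum over $l$ before taking norms. By (13) and (14), its total contribution is at most
$$
\sum_{i,j}|c_{ij}|\,\|P_i\|\sum_k\|[Q_j,P'_k]\|\;\Big\|\sum_lc_{kl}Q'_l\,\psi\Big\|\le g\,|c|_1\,|c|_{2,\infty}.
$$
The second term is bounded in the same way, since $Q'_l$ again acts directly on $\psi$.

In the third and fourth terms $P'_k$ is the leftmost factor. There we first sum over $k$ and apply (14) to the bra, and then sum the commutator norms over $l$ using (13). Each of these terms also contributes at most $g\,|c|_1|c|_{2,\infty}$. ∎

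## Appendix C. Proof of Theorem 2

*The derivative of the entropy.* Choose $\psi(s)$ continuously differentiable with $\langle\psi|\dot\psi\rangle=0$, and put $V=dH/ds$. First-order perturbation theory gives
$$
\dot\psi=-(H-E)^{-1}\delta V\psi ,
$$
where the inverse is taken on the orthogonal complement of $\psi$.

Let $\rho_A$ be the reduced state. For $0<\eta<1$, the derivative of $-\operatorname{tr}[(\rho_A+\eta)\log(\rho_A+\eta)]$ equals $-2\operatorname{Re}\langle\log(\rho_A+\eta)\psi|\dot\psi\rangle$. On a fixed lattice, the vectors $-\log(\rho_A+\eta)\psi$ are bounded uniformly in $s$ and $\eta$. They converge to $\chi+S_A\psi$ as $\eta\to0$. By dominated convergence,
$$
S_A(\psi(s_2))-S_A(\psi(s_1))=-2\int_{s_1}^{s_2}\operatorname{Re}\langle\chi|(H-E)^{-1}\delta V\psi\rangle\,ds. \tag{15}
$$
We now fix $s$ and show that the integrand is at most $C|\partial A|$ in absolute value.

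*Evolution of split operators.* Let $\tau_t$ and $\beta_t$ be the Heisenberg evolutions generated by $H$ and $H_0$. We have $\tau_t(Y)\psi=e^{\mathrm i(H-E)t}Y\psi$ and $\chi\perp\psi$. Theorem 1 therefore gives, for Hermitian $Y$ and all $t$,
$$
|\langle\chi|\tau_t(Y)\psi\rangle|\le C\,|\partial A|^{1/2}\operatorname{Var}(Y)^{1/2}. \tag{16}
$$
Define
$$
\Gamma(T)=\sup\big\{\,|\operatorname{Im}\langle\chi|\tau_t(X)\psi\rangle|\;:\;|t|\le T,\ X\text{ split and of strength }1\,\big\}.
$$
This number is finite, because the lattice is finite and the constant term of $X$ does not contribute. We claim that
$$
\Gamma(T)\le g(T)\,|\partial A|. \tag{17}
$$

Take $X$ and $t$ as in the supremum. Both $X$ and $H_0$ are split, so $\beta_t(X)$ is a sum of Hermitian operators on $A$ and on $\bar A$. By (1), $\operatorname{Im}\langle\chi|\beta_t(X)\psi\rangle=0$. Duhamel's formula reads
$$
\tau_t(X)-\beta_t(X)=-\int_0^t\tau_{t-u}(\mathcal L_XH_\partial)\,du, \tag{18}
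$$
where $\mathcal L_X=\mathrm i[\beta_u(X),\cdot\,]$ as in Section IV-C.

The operator $\mathcal L_X\sigma_i$ acts on the same side of the cut as $\sigma_i$. Write it as $P_i+\mu_i$, where $\mu_i$ is its mean. Then $P$ is a family of order $1$, and $|\mu_i|\le g(T)$ by (12). With $c^R$ the crossing matrices of $H$, the Leibniz rule gives $\mathcal L_XH_\partial=\sum_R(Y_R+Z_R)$, where
$$
Y_R=\sum_{i,j}c^R_{ij}\,(P_i\,\delta\sigma_j+\delta\sigma_i\,P_j),\qquad Z_R=\sum_{i,j}c^R_{ij}\,(\mu_i\,\delta\sigma_j+\mu_j\,\delta\sigma_i).
$$

The two factors of each product in $Y_R$ act on opposite sides, so they commute. By (9),
$$
\sum_R\operatorname{Var}(Y_R)^{1/2}\le g(T)\,|\partial A|^{1/2}. \tag{19}
$$

The operator $Z_R=\sum_lb^R_l\,\delta\sigma_l$ is one-body. By (4), its coefficients satisfy
$$
\max_l|b_l^R|\le g(T)R^{D-\alpha},\qquad\sum_l|b_l^R|\le g(T)R^{D+1-\alpha}|\partial A|.
$$
Hence $\sum_l(b^R_l)^2\le g(T)\,R\,|\partial A|$. For any $R_0\ge1$, (5) now gives
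$$
\sum_{R\le R_0}\operatorname{Var}(Z_R)^{1/2}\le g(T)\,R_0^{1/2}|\partial A|^{1/2}. \tag{20}
$$

The remaining sum $Z=\sum_{R>R_0}Z_R$ is one-body, and therefore split. It has strength $g(T)R_0^{D-\alpha}$. Since $|t-u|\le T$, the definition of $\Gamma$ gives
$$
|\operatorname{Im}\langle\chi|\tau_{t-u}(Z)\psi\rangle|\le g(T)\,R_0^{D-\alpha}\,\Gamma(T). \tag{21}
$$

Apply (18) to $\psi$ and take the imaginary part of the inner product with $\chi$. Use (16) for the terms in (19) and (20), and use (21) for the rest. Taking the supremum over $X$ and $t$, we obtain
$$
\Gamma(T)\le g_1(T)\Big(R_0^{1/2}\,|\partial A|+R_0^{D-\alpha}\,\Gamma(T)\Big),
$$
where $g_1(T)=C\exp(CT^\gamma)\ge1$ does not depend on $R_0$. Choose $R_0=(2g_1(T))^{1/(\alpha-D)}$. The last term then contributes $\Gamma(T)/2$ and can be moved to the left side. This proves (17).

*Spectral filtering.* We use the following result from [7, Section 2]. There is a real even function $f$ with $\int f=1$, whose Fourier transform vanishes for $|\omega|\ge\Delta$, and which satisfies
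$$
|f(t)|\le C\exp\big(-c|t|/\log^2(2+|t|)\big).
$$
Put $w(t)=\operatorname{sgn}(t)\int_{|t|}^\infty f$. Integration by parts gives
$$
\int w(t)e^{\mathrm i\omega t}\,dt=\frac{\mathrm i}{\omega}\qquad\text{for }|\omega|\ge\Delta .
$$
Since $\gamma<1$, we also have $\int|w(t)|\,g(t)\,dt\le C$.

Decompose $V=V_0+V_\partial$ as in (3). The vector $\delta V_0\psi$ contains only excitation energies of at least $\Delta$. Therefore
$$
\operatorname{Re}\langle\chi|(H-E)^{-1}\delta V_0\psi\rangle=\int w(t)\,\operatorname{Im}\langle\chi|\tau_t(V_0)\psi\rangle\,dt .
$$
The operator $V_0$ is split and has strength $C$. By (17), this integral is at most $C|\partial A|$ in absolute value.

Finally, apply (9) to the crossing matrices of $V$, with $P_i=Q_i=\delta\sigma_i$ and $u=0$. This gives $\operatorname{Var}(V_\partial)\le C|\partial A|$. By Theorem 1,
$$
|\langle\chi|(H-E)^{-1}\delta V_\partial\psi\rangle|\le\Delta^{-1}\|\chi\|\operatorname{Var}(V_\partial)^{1/2}\le C|\partial A| .
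$$
Both bounds are uniform in $s$. Substituting them in (15) proves the theorem. ∎
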